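\documentclass[nofootinbib,aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\traj}{{\overrightarrow z}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\DKL}[2]{D_{\mathrm{KL}}\!\left[#1\,\|\,#2\right]}

\begin{document}

\title{Kinetic Trajectory Class Fluctuation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Trajectory Class Fluctuation Theorem (TCFT) of Wimsatt, Boyd, and Crutchfield splits a trajectory class's average entropy difference into two terms. One is fixed by the class's forward and reverse probabilities $P$ and $R$. The other, the class irreversibility, is generally inaccessible, and the TCFT's Second Laws replace it by zero. For arbitrarily driven Markov jump processes with hidden states, we embed the TCFT in a one-parameter family of exact theorems that bound the class irreversibility by counting jumps.

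The resulting class Second Law needs no reverse experiment. For trajectories that take $n$ steps in one direction, it is the best possible bound at every $n$ and $P$. On these classes the TCFT's bound is attainable when $P^{1/n}+R^{1/n}<1$ and unattainable when the sum exceeds one. For general jump counts, the old and new bounds together are optimal to leading order. A companion law shows that the ensemble speed limit may be applied separately within arbitrary post-selected classes, at a cost proportional to the entropy of the selection. The proportionality constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fluctuation theorems turned the Second Law of Thermodynamics into a consequence of exact equalities \cite{Jarz97,Croo99,Seif12}. The earliest concerned either single trajectories or whole ensembles. Experiments typically resolve something in between, such as the runs in which a memory switched or a motor advanced.

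Wimsatt, Boyd, and Crutchfield's \emph{trajectory class fluctuation theorem} (TCFT) treats any such set of runs \cite{TCFT,Wims21}. It bounds a class's average entropy difference by the log-ratio of its forward and reverse probabilities. Two limitations remain. First, the bound calls for a reverse experiment. Second, it omits the \emph{class irreversibility}, which can account for all of the dissipation. A class that is equally likely in both experiments receives the bound zero, however far and however reliably its trajectories move.

Thermodynamic speed limits have the complementary strength. They bound dissipation from jumps counted in the forward experiment alone, and their optimal forms are known \cite{Shir18,Dech22,Lee22,Vo22}. However, they concern whole ensembles and are false within classes. Selecting the runs of an equilibrium random walk that happened to drift right produces a current without any dissipation.

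The following joins the two approaches. The key is that the forward and reverse experiments use the same transition rates. They can therefore be reweighted so that the unknown rates cancel along every trajectory. This produces a \emph{kinetic TCFT} that contains both the TCFT and the optimal speed limit as limiting cases. Between the limits lie new Second Laws that can exceed both by arbitrarily large amounts. The price is an assumption the TCFT does not make, namely continuous-time Markov dynamics.

Section \ref{sec:bg} sets out the model and the known bounds. Section \ref{sec:ft} derives the kinetic TCFT. Sections \ref{sec:class} and \ref{sec:part} strengthen the class and partition Second Laws and state in what sense each is optimal. Section \ref{sec:rel} reviews related results, Sec.~\ref{sec:disc} discusses limitations, and Sec.~\ref{sec:conc} summarizes. Appendices construct the optimal processes and treat overdamped Langevin dynamics.

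\section{Background}
\label{sec:bg}

\subsection{Forward and Reverse Processes}

The system has finitely many states $z$, all even under time reversal. During $[0,\tau]$ a protocol sets bounded, piecewise-continuous rates $k_t(z,z')$ for jumps $z\to z'$. The rates $k_t(z,z')$ and $k_t(z',z)$ either vanish together or have a uniformly bounded log-ratio. Nonconservative forces are allowed.

The forward experiment starts in a distribution $\rho$ and has state $Z_t$, with distribution $\rho_t$, at time $t$. The reverse experiment starts in a distribution $\sigma$ and uses the rates $k_{\tau-t}$. Both $\rho$ and $\sigma$ are strictly positive and otherwise arbitrary.

Let the trajectory $\traj$ visit $z_0,\ldots,z_N$, jumping at times $t_1<\cdots<t_N$. Its density in the forward experiment, and that of its time reverse in the reverse experiment, are:
\begin{align}
P(\traj)&=\rho(z_0)\,e^{-\Lambda}\prod_{i=1}^N k_{t_i}(z_{i-1},z_i)~,&
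R(\traj)&=\sigma(z_N)\,e^{-\Lambda}\prod_{i=1}^N k_{t_i}(z_i,z_{i-1})~.
\label{eq:dens}
\end{align}
The same integrated escape rate $\Lambda=\int_0^\tau dt\sum_{z'\neq\traj(t)}k_t(\traj(t),z')$ appears in both.

The \emph{entropy difference} is $\Sigma=\ln(P/R)$. It is the entropy production when $\sigma=\rho_\tau$. For a system driven by an energy landscape at inverse temperature $\beta$, it is $\beta(W-\Delta f)$, with $W$ the work and $\Delta f$ the trajectory's free-energy difference \cite{TCFT}.

\subsection{Trajectory Classes and Their Second Laws}

A \emph{class} $C$ is a measurable set of trajectories with $P(C)>0$. Write $\avg{\cdot}$ for the forward average and $\avg{\cdot}_C$ for that average conditioned on $C$. Write $\DKL{\cdot}{\cdot}_C$ for the Kullback--Leibler divergence between two processes, each conditioned on $C$. Our assumptions make $\avg{|\Sigma|}_C$ finite.

The TCFT's nominal and exponential forms are \cite{TCFT}:
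\begin{align}
\avg{\Sigma}_C=\Theta_C+\Psi_C
\quad\text{and}\quad
\avg{e^{-\Sigma}}_C=e^{-\Theta_C}~,
\label{eq:tcft}
\end{align}
where $\Theta_C=\ln[P(C)/R(C)]$ and $\Psi_C=\DKL{P}{R}_C$ is the average class irreversibility. Dropping $\Psi_C\geq0$ gives the \emph{trajectory class second law} (TCSL) and, for a finite partition $Q$ into classes, the \emph{trajectory partition second law} (TPSL):
\begin{align}
\avg{\Sigma}_C\geq\Theta_C
\quad\text{and}\quad
\avg{\Sigma}\geq\sum_{C\in Q}P(C)\,\Theta_C~.
\label{eq:old}
\end{align}

\subsection{Jump Counts and the Speed Limit}

An observer monitors some transitions and assigns each a \emph{type} $g$. If $z\to z'$ has type $g$, then $z'\to z$ has the opposite type $\bar g\neq g$. Many transitions may share a type, and any number may go unmonitored. Let $N_g(\traj)$ count the jumps of type $g$, and let $n^C_g=\avg{N_g}_C$.

With the flux $\phi_t(z,z')=\rho_t(z)k_t(z,z')$, the standard expression for the average entropy difference is \cite{Seif12}:
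\begin{align}
\avg{\Sigma}=\int_0^\tau\! dt\sum_{z\neq z'}\phi_t(z,z')\ln\frac{\phi_t(z,z')}{\phi_t(z',z)}+\DKL{\rho_\tau}{\sigma}~.
\label{eq:ep}
\end{align}
For the ensemble counts $n_g=\avg{N_g}$, the log-sum inequality then gives:
\begin{align}
\avg{\Sigma}\geq S(n)\equiv\sum_g n_g\ln\frac{n_g}{n_{\bar g}}~.
\label{eq:speed}
\end{align}
For a single pair of types, this is the optimal speed limit at given mean current and mean number of jumps \cite{Dech22,Lee22,Vo22}.

A \emph{ring model} attains it. This is a product of independent three-state rings, one for each pair $\{g,\bar g\}$, with constant rates $k_g$ clockwise and $k_{\bar g}$ counterclockwise and with $\rho=\sigma$ uniform. Its counts $N_g$ are independent Poisson variables with means $\tau k_g$, and $\Sigma=\sum_gN_g\ln(k_g/k_{\bar g})$.

Throughout, $h(x)=-x\ln x-(1-x)\ln(1-x)$, $0\ln0=0$, and $0^0=1$.

\section{Kinetic Trajectory Class Fluctuation Theorem}
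\label{sec:ft}

The TCFT compares a class with the reverse process. We compare it instead with two auxiliary processes, one forward and one reverse, whose rates are tilted in opposite directions. Neither has to be realized in the laboratory.

\subsection{Tilted Processes}

Fix a class $C$ and a number $0<\alpha<1$, and abbreviate $n_g=n_g^C$. Treat any pair of types with $n_g=n_{\bar g}=0$ as unmonitored. For the other types define:
\begin{align*}
m_g=(1-\alpha)n_g+\alpha n_{\bar g}~,\qquad
c_g=\frac{n_g}{m_g}~,\qquad
c'_g=\frac{n_{\bar g}}{m_g}~.
\end{align*}
By construction:
\begin{align}
(1-\alpha)(c_g-1)+\alpha(c'_g-1)=0~.
\label{eq:cancel}
\end{align}

Let $P_\alpha$ be the forward process with every type-$g$ rate multiplied by $c_g$. Let $R_\alpha$ be the reverse process with every type-$g$ rate multiplied by $c'_g$. Initial distributions and unmonitored rates are unchanged, and both processes are normalized.

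Let $\Lambda_g$ be the part of $\Lambda$ due to type-$g$ transitions. The reverse experiment traverses a type-$g$ jump of $\traj$ as a type-$\bar g$ jump. So, Eq.~(\ref{eq:dens}) gives:
\begin{align}
\frac{P_\alpha}{P}=\prod_g c_g^{N_g}\,e^{-(c_g-1)\Lambda_g}
\quad\text{and}\quad
\frac{R_\alpha}{R}=\prod_g (c'_{\bar g})^{N_g}\,e^{-(c'_g-1)\Lambda_g}~.
\label{eq:tilt}
\end{align}

\subsection{Fluctuation Theorem}

The $\Lambda_g$ depend on hidden states and unknown rates. By Eq.~(\ref{eq:cancel}), they cancel in the weighted geometric mean of the two ratios in Eq.~(\ref{eq:tilt}). Since $R=Pe^{-\Sigma}$, we obtain:
\begin{align}
P_\alpha^{1-\alpha}R_\alpha^{\alpha}=P\,e^{K_\alpha-\alpha\Sigma}~,
\label{eq:geo}
\end{align}
where:
\begin{align*}
K_\alpha(\traj)=\sum_gN_g(\traj)\left[(1-\alpha)\ln\frac{n_g}{m_g}+\alpha\ln\frac{n_g}{m_{\bar g}}\right]~.
\end{align*}
Types with $n_g=0$ almost surely do not occur in $C$. Thus $K_\alpha$ is finite there, and $P_\alpha(C)$ and $R_\alpha(C)$ are positive.

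The class average of $K_\alpha$ is:
\begin{align}
J_\alpha(n)\equiv(1-\alpha)\sum_gn_g\ln\frac{n_g}{m_g}+\alpha\sum_gn_{\bar g}\ln\frac{n_{\bar g}}{m_g}~.
\label{eq:J}
\end{align}
This is the weighted Jensen--Shannon divergence \cite{Lin91} between the class's counts and their reverses. Both sums are nonnegative, since $\sum_gm_g=\sum_gn_g$. To include the endpoint $\alpha=1$, set $P_1=P$, $R_1=R$, and $K_1=J_1=0$. Equation (\ref{eq:geo}) still holds.

Taking the logarithm of Eq.~(\ref{eq:geo}) gives, almost surely in $C$:
\begin{align*}
\alpha\Sigma=K_\alpha+(1-\alpha)\ln\frac{P}{P_\alpha}+\alpha\ln\frac{P}{R_\alpha}~.
\end{align*}
Now factor each density into a class probability and a class-conditioned density, and average over $C$. This proves our first result.

\begin{The}
\label{thm:nom}
Nominal Kinetic TCFT: For every class $C$ and every $0<\alpha\leq1$:
\begin{align}
\alpha\avg{\Sigma}_C
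=J_\alpha(n^C)+\ln\frac{P(C)}{P_\alpha(C)^{1-\alpha}R_\alpha(C)^{\alpha}}
+(1-\alpha)\DKL{P}{P_\alpha}_C+\alpha\DKL{P}{R_\alpha}_C~.
\label{eq:nom}
\end{align}
\end{The}

Alternatively, integrate Eq.~(\ref{eq:geo}) over $C$. This brings in the overlap:
\begin{align*}
\Omega_C=\int_Cd\traj\,P_\alpha(\traj|C)^{1-\alpha}R_\alpha(\traj|C)^{\alpha}~,
\end{align*}
which is at most one by H\"older's inequality. The exponential form follows.

\begin{The}
\label{thm:exp}
Exponential Kinetic TCFT: For every class $C$ and every $0<\alpha\leq1$:
\begin{align*}
\avg{e^{K_\alpha-\alpha\Sigma}}_C=\frac{P_\alpha(C)^{1-\alpha}R_\alpha(C)^{\alpha}}{P(C)}\,\Omega_C\leq\frac1{P(C)}~.
\end{align*}
\end{The}

\subsection{Scope: Two Limiting Cases}

At $\alpha=1$, Thms.~\ref{thm:nom} and \ref{thm:exp} are the two halves of the TCFT, Eq.~(\ref{eq:tcft}).

At the other extreme, let $C$ contain all trajectories. Every term on the right of Eq.~(\ref{eq:nom}) is then nonnegative, and so:
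\begin{align*}
\avg{\Sigma}\geq\frac{J_\alpha(n)}{\alpha}\geq\sum_gn_{\bar g}\ln\frac{n_{\bar g}}{m_g}~.
\end{align*}
As $\alpha\to0$, the last sum tends to $S(n)$. This recovers the speed limit, Eq.~(\ref{eq:speed}).

\section{Strengthening the Class Second Law}
\label{sec:class}

We now remove the auxiliary processes from Thm.~\ref{thm:nom} and ask how much is lost in doing so.

\subsection{Kinetic Class Second Law}

In Eq.~(\ref{eq:nom}) the divergences are nonnegative and the probabilities $P_\alpha(C)$ and $R_\alpha(C)$ are at most one. Dividing by $\alpha$ and optimizing yields the following.

\begin{The}
\label{thm:class}
Kinetic Class Second Law: For every class $C$:
\begin{align}
\avg{\Sigma}_C\geq\Gamma_C\equiv\sup_{0<\alpha\leq1}\frac{J_\alpha(n^C)+\ln P(C)}{\alpha}~.
\label{eq:class}
\end{align}
Equivalently, the class irreversibility satisfies $\Psi_C\geq\Gamma_C-\Theta_C$.
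\end{The}

Evaluating $\Gamma_C$ requires only how often the class occurs in the forward experiment and how many monitored jumps its members make on average. If $\Sigma=\beta(W-\Delta f)$ with $\Delta f$ constant on $C$, it also gives a forward-only free-energy bound: $\Delta f\leq\avg{W}_C-\beta^{-1}\Gamma_C$.

\subsection{One-Way Classes}

Monitor one pair of types, $+$ and $-$. For an integer $n\geq1$, let $C_n$ contain the trajectories with exactly $n$ jumps of type $+$ and none of type $-$. Unmonitored jumps are unrestricted. Examples include a motor that takes $n$ steps without slipping and a counter that advances $n$ times without a glitch.

For any class $C\subseteq C_n$ we have $m_+=(1-\alpha)n$ and $m_-=\alpha n$. Hence $J_\alpha=nh(\alpha)$. Write $P(C)=p^n$. If $p=1$, then $\Gamma_C=\sup_\alpha nh(\alpha)/\alpha$ is infinite, which is impossible. So $p<1$, and choosing $\alpha=1-p$ gives:
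\begin{align*}
\avg{\Sigma}_C\geq n\,\frac{h(p)+\ln p}{1-p}=n\ln\frac{p}{1-p}~.
\end{align*}
Taking $C=C_n$ proves parts (i) and (iii) below. Taking $C=C_n\cap\{\Sigma\leq\Sigma_0\}$ and solving for $p$ proves part (ii).

\begin{The}
\label{thm:oneway}
One-Way Classes: Write $P_*=P(C_n)>0$ and $R_*=R(C_n)$.
\begin{enumerate}
\item[(i)] The average entropy difference satisfies:
\begin{align}
\avg{\Sigma}_{C_n}\geq n\ln\frac{P_*^{1/n}}{1-P_*^{1/n}}~.
\label{eq:oneway}
\end{align}
\item[(ii)] For every real $\Sigma_0$:
\begin{align}
P\big(C_n\cap\{\Sigma\leq\Sigma_0\}\big)\leq\big(1+e^{-\Sigma_0/n}\big)^{-n}~.
\label{eq:tail}
\end{align}
\item[(iii)] If $P_*^{1/n}+R_*^{1/n}>1$, no process attains the TCSL on $C_n$, since:
\begin{align*}
\Psi_{C_n}\geq n\ln\frac{R_*^{1/n}}{1-P_*^{1/n}}>0~.
\end{align*}
\item[(iv)] Conversely, any positive numbers with $P_*^{1/n}+R_*^{1/n}<1$ are the class probabilities of a process in which $\Sigma=\ln(P_*/R_*)$ throughout $C_n$.
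\end{enumerate}
\end{The}

Appendix \ref{app:counter} proves part (iv) with a protocol that works like a countercurrent heat exchanger. It implies that parts (i) and (ii) cannot be improved for any $n$, $P_*$, or $\Sigma_0$. For part (i), let $R_*^{1/n}$ increase to $1-P_*^{1/n}$. For part (ii), set $R_*=e^{-\Sigma_0}P_*$ and let $P_*$ increase to the right side of Eq.~(\ref{eq:tail}).

The gain over the TCSL is unbounded. If $P_*=R_*=1/2$, the TCSL gives zero, while Eq.~(\ref{eq:oneway}) gives:
\begin{align*}
\avg{\Sigma}_{C_n}\geq-n\ln\big(2^{1/n}-1\big)=n\ln\frac{n}{\ln2}+O(1)~.
\end{align*}
The speed limit cannot supply this, since the other half of the runs may cancel the mean current entirely.

Similarly, the TCFT bounds the probability in Eq.~(\ref{eq:tail}) by $e^{\Sigma_0}$, which is vacuous for $\Sigma_0\geq0$. Equation (\ref{eq:tail}) is smaller at every $\Sigma_0$. For instance, no protocol takes $n$ clean steps with $\Sigma\leq0$ more often than a fair coin lands heads $n$ times in a row.

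\subsection{Classes with Many Jumps}

Classes with backward jumps admit a leading-order answer. Fix positive integers $\nu_g$ and let $C^{(M)}$ contain the trajectories with $N_g=M\nu_g$ for every type $g$. Since $J_\alpha(M\nu)=MJ_\alpha(\nu)$, the TCSL and Thm.~\ref{thm:class} immediately give the inequality below. Appendix \ref{app:many} constructs processes that attain it.

\begin{The}
\label{thm:many}
Leading-Order Optimality: Let $a,r>0$. Every sequence of processes with $P(C^{(M)})=e^{-Ma+o(M)}$ and $R(C^{(M)})=e^{-Mr+o(M)}$ satisfies:
\begin{align}
\liminf_{M\to\infty}\frac{\avg{\Sigma}_{C^{(M)}}}{M}\geq\max\left\{r-a,\ \sup_{0<\alpha\leq1}\frac{J_\alpha(\nu)-a}{\alpha}\right\}~.
\label{eq:many}
\end{align}
For every $\nu$, $a$, and $r$, some such sequence converges to the right side.
\end{The}

At this order, then, no further class Second Law can be built from the two class probabilities and the mean counts.

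\section{Strengthening the Partition Second Law}
\label{sec:part}

Averaging Thm.~\ref{thm:class} over a finite partition $Q$ bounds the ensemble average $\avg{\Sigma}$. However, this ignores the fact that the class fluxes sum to the ensemble flux. We now use that fact, starting with a limit on how much jump directions can reveal about class membership.

\subsection{Information in Jump Directions}

Let $w^C_t(z)=\Pr(C|Z_t=z)$. Let $\phi^C_t(z,z')\,dt$ be the expected number of jumps $z\to z'$ during $dt$, counting only trajectories in $C$. Then $\sum_Cw^C_t=1$ and $\sum_C\phi^C_t=\phi_t$. We suppress $t$ from here on.

For each class choose a bounded measurable function $\theta^C_t(z,z')$ and define:
\begin{align*}
X^C=\sum_{i}\theta^C_{t_i}(z_{i-1},z_i)-\int_0^\tau\!dt\sum_{z'\neq Z_t}k_t(Z_t,z')\big(e^{\theta^C_t(Z_t,z')}-1\big)~.
\end{align*}
By Eq.~(\ref{eq:dens}), $Pe^{X^C}$ is the process with rates $ke^{\theta^C}$. So $e^{X^C}$ has unit mean given $Z_0$. By Jensen's inequality, the mean of $X^C$ given both $C$ and $Z_0$ is then at most $-\ln\Pr(C|Z_0)$. Averaging over $C$ and $Z_0$ gives:
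\begin{align*}
\int_0^\tau\!dt\sum_{z\neq z'}\sum_C\Big[\phi^C(z,z')\,\theta^C-w^C(z)\phi(z,z')\big(e^{\theta^C}-1\big)\Big]\leq H(Q|Z_0)~,
\end{align*}
where $H(Q|Z_0)$ is the Shannon entropy of the class given the initial state.

Maximize each bracket over $|\theta^C|\leq B$. The maxima are nonnegative and increase with $B$ to $\phi^C\ln[\phi^C/(w^C\phi)]-\phi^C+w^C\phi$. The last two terms cancel in the sum over $C$. Monotone convergence therefore gives:
\begin{align}
\int_0^\tau\!dt\sum_{z\neq z'}\sum_C\phi^C(z,z')\ln\frac{\phi^C(z,z')}{w^C(z)\phi(z,z')}\leq H(Q|Z_0)~.
\label{eq:fwd}
\end{align}

Read backward in time, the forward process is again Markov. Its rate from $z$ to $z'$ is $\phi(z',z)/\rho_t(z)$, which is bounded because $\rho_t$ is bounded away from zero. The same argument then gives:
\begin{align}
\int_0^\tau\!dt\sum_{z\neq z'}\sum_C\phi^C(z',z)\ln\frac{\phi^C(z',z)}{w^C(z)\phi(z',z)}\leq H(Q|Z_\tau)~.
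\label{eq:bwd}
\end{align}

For a pair $(z,z')$, let $A=\phi(z,z')+\phi(z',z)$ and $x=\phi(z,z')/A$. Define $A^C$ and $x^C$ from $\phi^C$ in the same way, omitting terms with zero total flux. Then set:
\begin{align*}
I=A\,h(x)-\sum_CA^Ch(x^C)~.
\end{align*}
The ratio $I/A$ is the mutual information between the class and the direction of a jump on that edge at that time. It does not depend on the edge's orientation.

For each ordered pair, the summands of Eqs.~(\ref{eq:fwd}) and (\ref{eq:bwd}) add to:
\begin{align*}
I+\sum_CA^C\ln\frac{A^C}{w^C(z)A}\geq I~,
\end{align*}
by the log-sum inequality. Every edge occurs as two ordered pairs, which establishes the following.

\begin{Lem}
\label{lem:info}
For every finite partition $Q$:
\begin{align*}
\int_0^\tau\!dt\sum_{\mathrm{edges}}I\leq H_Q\equiv\frac{H(Q|Z_0)+H(Q|Z_\tau)}{2}~.
\end{align*}
\end{Lem}

Note that $H_Q\leq H(Q)\leq\ln|Q|$, where $H(Q)=-\sum_CP(C)\ln P(C)$. Thus $H_Q$ can be bounded without observing any state.

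\subsection{Kinetic Partition Second Law}

An edge contributes $A\,s(x)$ to the integrand of Eq.~(\ref{eq:ep}), where:
\begin{align*}
s(x)=(2x-1)\ln\frac{x}{1-x}
\quad\text{and}\quad
s''(x)=\frac1{x^2(1-x)^2}~.
\end{align*}
For $\mu\geq4$, define $s_\mu$ on $[0,1]$ by $s_\mu(\tfrac12)=s_\mu'(\tfrac12)=0$ and:
\begin{align*}
s_\mu''(x)=\frac1{x(1-x)}\min\left\{\mu,\frac1{x(1-x)}\right\}~.
\end{align*}
This function is convex and symmetric about $1/2$. It satisfies $0\leq s_\mu\leq s$, with $s_\mu=s$ wherever $x(1-x)\geq1/\mu$. Since $h''=-1/[x(1-x)]$, the sum $s_\mu+\mu h$ is concave.

Because $x$ is the average of the $x^C$ with weights $A^C/A$, this concavity gives:
\begin{align*}
\sum_CA^Cs_\mu(x^C)\leq A\,s_\mu(x)+\mu I\leq A\,s(x)+\mu I~.
\end{align*}
Sum over edges and integrate over time. By Eq.~(\ref{eq:ep}) and Lemma \ref{lem:info}, the right side totals at most $\avg{\Sigma}+\mu H_Q$.

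On the left, discard the unmonitored edges and orient those of each pair $\{g,\bar g\}$ along $g$. Over these edges $A^C$ totals $P(C)(n^C_g+n^C_{\bar g})$ and $A^Cx^C$ totals $P(C)n^C_g$. By convexity of $s_\mu$, class $C$ contributes at least $P(C)S_\mu(n^C)$, where:
\begin{align*}
S_\mu(n)\equiv\sum_{\{g,\bar g\}}(n_g+n_{\bar g})\,s_\mu\!\left(\frac{n_g}{n_g+n_{\bar g}}\right)~.
\end{align*}
We have proved the following.

\begin{The}
\label{thm:part}
Kinetic Partition Second Law: For every finite partition $Q$ and every $\mu\geq4$:
\begin{align}
\avg{\Sigma}\geq\sum_{C\in Q}P(C)\,S_\mu(n^C)-\mu H_Q~.
\label{eq:part}
\end{align}
In particular, if $\mu\,n^C_gn^C_{\bar g}\geq(n^C_g+n^C_{\bar g})^2$ for all $C$ and $g$, then:
\begin{align}
\avg{\Sigma}\geq\sum_{C\in Q}P(C)\sum_gn^C_g\ln\frac{n^C_g}{n^C_{\bar g}}-\mu H_Q~.
\label{eq:post}
\end{align}
\end{The}

So, completed runs may be sorted by any fixed rule and the speed limit applied within each class. The dissipation that the sorting fabricates is at most $\mu\ln|Q|$, however long the runs last. The one-class partition returns Eq.~(\ref{eq:speed}).

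Appendix \ref{app:coef} shows that the factor multiplying $H_Q$ in Eq.~(\ref{eq:part}) cannot be lowered for any $\mu$. For comparison, $s_4=4(\ln2-h)$ and hence $S_4=4J_{1/2}$. Averaging Eq.~(\ref{eq:class}) at $\alpha=1/2$ therefore gives at most half of the right side of Eq.~(\ref{eq:part}) at $\mu=4$.

\subsection{Dissipation Without Currents}
\label{sec:examples}

Consider a motor of hidden polarity. With equal probability it runs on a ring with rates $(k_+,k_-)=(x,1-x)$ or on one with rates $(1-x,x)$, where $x\neq1/2$ and $\rho=\sigma$ is uniform. Then $\avg{\Sigma}=\tau s(x)$.

The timed record of $+$ and $-$ jumps has the same distribution under $P$ and $R$. The TPSL therefore gives zero for \emph{every} partition based on that record. So does the speed limit. Now sort the runs by whether $N_+>N_-$. As $\tau\to\infty$, each class has probability tending to $1/2$, and the counts per unit time tend to $(x,1-x)$ and $(1-x,x)$. With $\mu=1/[x(1-x)]$, Eq.~(\ref{eq:part}) gives $\tau s(x)-o(\tau)$. Two classes thus recover the entire dissipation rate.

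Next, consider a NOT gate. Split the states into two memory regions, monitor crossings between them, and partition runs by input and output bit. Let $\epsilon$ be the error probability and $\bar N>1$ the mean number of crossings in a successful run.

Given either endpoint, the class is determined by whether an error occurred. So $H_Q\leq h(\epsilon)$. In each successful class the two counts differ by exactly one. Since $S_\mu$ is convex and symmetric, those classes contribute at least $(1-\epsilon)S_\mu$ evaluated at the counts $(\bar N\pm1)/2$. Choosing $\mu=4\bar N^2/(\bar N^2-1)$ gives:
\begin{align*}
\avg{\Sigma}\geq(1-\epsilon)\ln\frac{\bar N+1}{\bar N-1}-\frac{4\bar N^2}{\bar N^2-1}\,h(\epsilon)~.
\end{align*}
This holds for any protocol and any number of hidden states. At fixed $\bar N$ it is positive for small $\epsilon$. By contrast, with an unbiased input and symmetric errors the memory distribution does not change, and Eq.~(\ref{eq:speed}) gives zero.

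\section{Related Results}
\label{sec:rel}

\subsection{Class and Partition Second Laws}

Reference \cite{TCFT} obtains Eq.~(\ref{eq:old}) for arbitrary classes and arbitrary $\rho$ and $\sigma$, extending Refs.~\cite{Kawa07,Gome08}. Reference \cite{Degu24} later uses bounds of the same log-ratio form to localize entropy production within coarse-grained trajectories. Theorem \ref{thm:class} bounds the term such inequalities discard, and Thm.~\ref{thm:oneway} locates the threshold beyond which it cannot vanish on a one-way class.

Reference \cite{Riec20} finds a cost of order $\ln(1/\epsilon)$ for reliable computing under time-symmetric control. At $P_*=1-\epsilon$, Eq.~(\ref{eq:oneway}) gives $n\ln(n/\epsilon)+o(1)$ as $\epsilon\to0$, under any control. Its notion of success is stricter, since any backward step counts as failure.

\subsection{Speed Limits and Inference from Forward Data}

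The optimal speed limits of Refs.~\cite{Dech22,Lee22,Vo22} use ensemble averages. Waiting-time estimators \cite{Meer22,Haru22} go further when the observed record is time asymmetric. Skinner and Dunkel detect dissipation even in time-symmetric records, including those of direction-switching motors, by numerically optimizing over stationary hidden models \cite{Skin21a,Skin21b}. Theorem \ref{thm:part} is explicit and does not assume stationarity.

Recent bounds for driven systems use the fluctuations of counting variables \cite{Busc26} or correlation functions \cite{Raux26}. They take different data as input and bound ensemble averages, and we claim no general ordering between them and Thm.~\ref{thm:part}. The concentration inequalities of Ref.~\cite{Bebo26} control current tails in time-homogeneous diffusions through a spectral gap and steady-state dissipation rates. Equation (\ref{eq:tail}) needs neither.

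\subsection{Conditioning and Time Reversal}

Several ingredients of the proofs have precedents. Cancelling an unknown drift between a forward and a backward martingale is Lyons and Zheng's idea for reversible processes \cite{Lyon88}. Peyre used it to prove Carne's bound on transition probabilities \cite{Peyr08}. Equation (\ref{eq:geo}) is an exact multiplicative version for driven jump processes. Tilting rates is standard in dynamical large deviations \cite{Maes08}, and bounding selection bias by information follows Russo and Zou \cite{Russ20}.

Closest to Lemma \ref{lem:info} are two results. Louwerse and Sivak relate the irreversibility of equilibrium transition paths to the information generated about their outcome and origin \cite{Louw22}. Reference \cite{Catt23} splits the relative entropy of a diffusion, with respect to a reversible one, into current and osmotic parts. Theorem \ref{thm:part} concerns arbitrary partitions of arbitrarily driven processes, where real and selection-induced irreversibility must be separated.

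\section{Discussion}
\label{sec:disc}

Some dynamical assumption is unavoidable. A frictionless rotor turns in one direction indefinitely with $\Sigma=0$. It obeys the TCFT but no analog of Eq.~(\ref{eq:oneway}). Our proofs cover finite-state jump processes with even states. Appendix \ref{app:lang} derives the corresponding class and partition inequalities for overdamped diffusions. Dynamics with momenta, including the flux qubit of Ref.~\cite{Wims21}, are not treated.

The optimality statements range over all state spaces and protocols, so knowledge of a particular device may yield more. Two finite-size problems remain open. One is the exact minimum for classes with backward jumps, where Thm.~\ref{thm:many} gives only the leading order. The other is the exact minimum on $C_n$ when both $P_*$ and $R_*$ are prescribed above the threshold. Finally, our bounds involve true probabilities and mean counts. Estimating these from finite data adds sampling error.

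\section{Conclusions}
\label{sec:conc}

For Markov jump processes the TCFT is one endpoint of a family of exact class fluctuation theorems. The other members turn jump counts into lower bounds on the class irreversibility. The resulting Second Law is exactly optimal for one-way classes of given forward probability and, together with the TCSL, optimal to leading order for general counts.

The partition law sets the cost of post-selection at an optimal multiple of the selection's entropy. Trajectory classes can therefore expose dissipation that leaves no mean current and no visible time asymmetry, using the forward experiment alone.

\appendix

\section{Countercurrent Protocol}
\label{app:counter}

We prove Thm.~\ref{thm:oneway}(iv). Set $\gamma_*=(P_*^{1/n}+R_*^{1/n})^n<1$. Then $P_*=\gamma_*p^n$ and $R_*=\gamma_*q^n$ for positive $p$ and $q$ with $p+q=1$.

Take states $(i,j)$ with level $0\leq i\leq n$ and hidden label $1\leq j\leq L$. Jumps that raise the level have type $+$. A \emph{contact} connects two states in adjacent levels for a time $\delta$, with upward rate $p$ and downward rate $q$, while all other rates vanish. These rates obey detailed balance for the fixed energies $-\beta^{-1}i\ln(p/q)$, so the protocol only moves barriers.

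The protocol has stages $i=1,\ldots,n$. Stage $i$ makes one contact between $(i-1,j)$ and $(i,j')$ for every $j\leq j'$, in lexicographic order of $(j,j')$. Rescaling time fits this into any duration $\tau$.

Suppose stage $i$ begins in $(i-1,j)$. To reach $(i,j+l)$ with a single jump in this stage, the system must do three things:
\begin{enumerate}
\item Stay put through $l$ contacts, which has probability $e^{-p\delta l}$.
\item Jump exactly once in the next contact, which has probability $\int_0^\delta dt\,p\,e^{-pt-q(\delta-t)}\geq p\delta e^{-\delta}$.
\item Stay put through the $l$ later contacts $(j+1,j+l),\ldots,(j+l,j+l)$, which has probability $e^{-q\delta l}$.
\end{enumerate}
The product is at least $p\delta e^{-\delta}e^{-\delta l}$. For an integer $B$ with $j+B\leq L$, the sum over $0\leq l<B$ is at least $p\,e^{-\delta}(1-e^{-\delta B})$.

Let $\gamma p^n$ be the probability of $C_n$ when the system starts uniformly on level $0$. Restricting to initial labels $j\leq L-nB$ shows that:
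\begin{align*}
\gamma\geq\left(1-\frac{nB}{L}\right)e^{-n\delta}\big(1-e^{-\delta B}\big)^n~.
\end{align*}
Choose $\delta$ small, then $B$ large, and then $L$ large, so that $\gamma>\gamma_*$.

Let $\rho$ spread mass $\gamma_*/\gamma$ uniformly over level $0$ and the remainder uniformly over the other levels. Define $\sigma$ in the same way with level $n$ in place of level $0$. Every trajectory in $C_n$ runs from level $0$ to level $n$. Hence $P(C_n)=\gamma_*p^n=P_*$ and, by Eq.~(\ref{eq:dens}), $\Sigma=n\ln(p/q)$ throughout $C_n$. Finally, $R(C_n)=(q/p)^nP_*=R_*$.

\section{Attaining the Many-Jump Bound}
\label{app:many}

For $0\leq\alpha\leq1$, let $\mathcal R_\alpha$ be the ring model of duration $M$ with rates $m_g=(1-\alpha)\nu_g+\alpha\nu_{\bar g}$. By Stirling's formula, $C^{(M)}$ has forward and reverse probabilities $e^{-Ma_\alpha+o(M)}$ and $e^{-Mr_\alpha+o(M)}$, where:
\begin{align*}
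a_\alpha=\sum_g\nu_g\ln\frac{\nu_g}{m_g}
\quad\text{and}\quad
r_\alpha=\sum_g\nu_{\bar g}\ln\frac{\nu_{\bar g}}{m_g}~.
\end{align*}
On this class $\Sigma=M(r_\alpha-a_\alpha)$. Also, $a_0=r_1=0$ and $J_\alpha(\nu)=(1-\alpha)a_\alpha+\alpha r_\alpha$.

If $a\leq a_1$, continuity provides an $\alpha\in(0,1]$ with $a_\alpha=a$. Otherwise take $\alpha=1$. In either case $a_\alpha\leq a$ and:
\begin{align}
r_\alpha-a=\frac{J_\alpha(\nu)-a}{\alpha}~.
\label{eq:match}
\end{align}

Now form the disjoint union of $\mathcal R_\alpha$, a copy of $\mathcal R_1$, and one isolated state. Under $\rho$ and $\sigma$, respectively, give $\mathcal R_\alpha$ the masses:
\begin{align*}
\tfrac13e^{-M(a-a_\alpha)}\quad\text{and}\quad\tfrac13e^{-M\max\{r-r_\alpha,0\}}~.
\end{align*}
Give the copy of $\mathcal R_1$ the masses $\frac13e^{-M^2}$ and $\frac13e^{-Mr}$. The isolated state takes the rest. Then $P(C^{(M)})=e^{-Ma+o(M)}$ and $R(C^{(M)})=e^{-Mr+o(M)}$, as required.

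Given the class, the copy of $\mathcal R_1$ has forward probability $e^{-M^2+O(M)}$ and entropy difference $O(M^2)$. Its contribution to the class average vanishes. On $\mathcal R_\alpha$ the log-ratio of the two masses adds to $\Sigma$, so:
\begin{align*}
\frac{\avg{\Sigma}_{C^{(M)}}}{M}\to(r_\alpha-a_\alpha)-(a-a_\alpha)+\max\{r-r_\alpha,0\}=\max\{r-a,\ r_\alpha-a\}~.
\end{align*}
By Eq.~(\ref{eq:match}), this limit is at most the right side of Eq.~(\ref{eq:many}). By Eq.~(\ref{eq:many}) itself, the two are equal.

\section{Optimality of the Selection Cost}
\label{app:coef}

Fix $\mu\geq4$ and choose $x$ with $x(1-x)=1/\mu$. A single ring with rates $(x,1-x)$ has $\avg{\Sigma}=\tau s(x)=\tau s_\mu(x)$.

Take a rational $y\neq x$ in $(0,1)$ and let $\tau\to\infty$ through integers for which $y\tau$ is an integer. Let $Q$ consist of the class $C=\{N_+=y\tau,\ N_-=(1-y)\tau\}$ and its complement. Then $\epsilon\equiv P(C)=e^{-\tau d+o(\tau)}$, where:
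\begin{align*}
d=y\ln\frac yx+(1-y)\ln\frac{1-y}{1-x}~.
\end{align*}
Consequently, $H_Q\leq h(\epsilon)=\epsilon\tau[d+o(1)]$.

The complement also averages $\tau$ jumps. Its fraction $y'$ of $+$ jumps satisfies $\epsilon y+(1-\epsilon)y'=x$. Bounding $s_\mu(y')$ below by the tangent at $x$ gives:
\begin{align*}
\sum_{C'\in Q}P(C')S_\mu(n^{C'})-\avg{\Sigma}\geq\epsilon\tau\big[s_\mu(y)-s_\mu(x)-s'_\mu(x)(y-x)\big]~.
\end{align*}
Any valid coefficient of $H_Q$ in Eq.~(\ref{eq:part}) is therefore at least the bracket divided by $d$. As $y\to x$, this ratio tends to $x(1-x)s_\mu''(x)=\mu$.

The first term of Eq.~(\ref{eq:post}) cannot be raised either. Given any class probabilities and positive mean counts, take a disjoint union of ring models with rates $n^C_g/\tau$ and masses $P(C)$ under $\rho=\sigma$. Let each component be a class. Then $H_Q=0$ and Eq.~(\ref{eq:post}) is an equality.

\section{Overdamped Langevin Dynamics}
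\label{app:lang}

Let $dZ_t=b_t(Z_t)\,dt+\sqrt{2D}\,dB_t$ on a flat torus, with smooth drift $b$ and smooth positive $\rho$ and $\sigma$. The reverse experiment uses $b_{\tau-t}$. For a smooth vector field $u_t(z)$, define a Stratonovich current and two time integrals:
\begin{align*}
G_u=\int u\circ dZ~,\qquad
V_u=D\int|u|^2dt~,\qquad
Y_u=\int(u\cdot b+D\nabla\!\cdot u)\,dt~.
\end{align*}
By Girsanov's theorem, $e^{G_u-Y_u-V_u}$ has unit mean under $P$, given $Z_0$. Time reversal flips the sign of $G_u$ only. So, applying the theorem to the reverse experiment with the field $-u$ shows that $e^{G_u+Y_u-V_u}$ has unit mean under $R$.

Use these facts with the fields $\alpha u$ and $(1-\alpha)u$, respectively. Jensen's inequality on a class $C$ gives:
\begin{align*}
\avg{\alpha(G_u-Y_u)-\alpha^2V_u}_C&\leq-\ln P(C)~,\\
\avg{(1-\alpha)(G_u+Y_u)-(1-\alpha)^2V_u}_C&\leq\avg{\Sigma}_C-\ln P(C)~.
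\end{align*}
Adding these with weights $1-\alpha$ and $\alpha$ cancels $Y_u$ and leaves $\alpha(1-\alpha)\avg{2G_u-V_u}_C$ on the left. Suppose $\avg{V_u}_C>0$ and set $\ell_C^2=\avg{G_u}_C^2/\avg{V_u}_C$. Optimizing the scale of $u$ gives the analog of Thm.~\ref{thm:class}:
\begin{align*}
\avg{\Sigma}_C\geq\sup_{0<\alpha\leq1}\left[(1-\alpha)\ell_C^2+\frac{\ln P(C)}{\alpha}\right]~.
\end{align*}

For partitions, let $v=b-D\nabla\ln\rho_t$. The average entropy production is $\Sigma_*=\avg{\int|v|^2dt}/D=\avg{G_v}/D$, and $\Sigma_*\leq\avg{\Sigma}$ \cite{Seif12}. Read backward, the forward process has drift $b-2v$ \cite{Catt23}. Hence $\exp(G_\xi+Y_\xi-2\int\xi\cdot v\,dt-V_\xi)$ has unit mean under $P$, given $Z_\tau$, for every smooth field $\xi$.

Choose one field $\xi_C$ per class. Apply Jensen's inequality in both time directions, as for Lemma \ref{lem:info}, and average the two results:
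\begin{align*}
\sum_{C\in Q}P(C)\avg{G_{\xi_C}-\int\xi_C\cdot v\,dt-V_{\xi_C}}_C\leq H_Q~.
\end{align*}
With $\xi_C=u_C-v/(2D)$, the left side equals $\sum_CP(C)\avg{G_{u_C}-V_{u_C}}_C-\Sigma_*/4$. Optimizing the scale of each $u_C$ gives the analog of Thm.~\ref{thm:part}:
\begin{align*}
\avg{\Sigma}\geq\sum_{C\in Q}P(C)\,\ell_C^2-4H_Q~.
\end{align*}

\begin{thebibliography}{99}

\bibitem{Jarz97} C. Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.} 78, 2690 (1997).

\bibitem{Croo99} G. E. Crooks. Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences. \emph{Phys. Rev. E} 60, 2721 (1999).

\bibitem{Seif12} U. Seifert. Stochastic thermodynamics, fluctuation theorems and molecular machines. \emph{Rep. Prog. Phys.} 75, 126001 (2012).

\bibitem{TCFT} G. Wimsatt, A. B. Boyd, and J. P. Crutchfield. Trajectory class fluctuation theorem. arXiv:2207.03612.

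\bibitem{Wims21} G. Wimsatt, O.-P. Saira, A. B. Boyd, M. H. Matheny, S. Han, M. L. Roukes, and J. P. Crutchfield. Harnessing fluctuations in thermodynamic computing via time-reversal symmetries. \emph{Phys. Rev. Research} 3, 033115 (2021).

\bibitem{Shir18} N. Shiraishi, K. Funo, and K. Saito. Speed limit for classical stochastic processes. \emph{Phys. Rev. Lett.} 121, 070601 (2018).

\bibitem{Dech22} A. Dechant. Minimum entropy production, detailed balance and Wasserstein distance for continuous-time Markov processes. \emph{J. Phys. A} 55, 094001 (2022).

\bibitem{Lee22} J. S. Lee, S. Lee, H. Kwon, and H. Park. Speed limit for a highly irreversible process and tight finite-time Landauer's bound. \emph{Phys. Rev. Lett.} 129, 120603 (2022).

\bibitem{Vo22} V. T. Vo, T. Van Vu, and Y. Hasegawa. Unified thermodynamic--kinetic uncertainty relation. \emph{J. Phys. A} 55, 405004 (2022).

\bibitem{Lin91} J. Lin. Divergence measures based on the Shannon entropy. \emph{IEEE Trans. Inf. Theory} 37, 145 (1991).

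\bibitem{Kawa07} R. Kawai, J. M. R. Parrondo, and C. Van den Broeck. Dissipation: The phase-space perspective. \emph{Phys. Rev. Lett.} 98, 080602 (2007).

\bibitem{Gome08} A. Gomez-Marin, J. M. R. Parrondo, and C. Van den Broeck. Lower bounds on dissipation upon coarse graining. \emph{Phys. Rev. E} 78, 011107 (2008).

\bibitem{Degu24} J. Deg\"unther, J. van der Meer, and U. Seifert. General theory for localizing the where and when of entropy production meets single-molecule experiments. arXiv:2405.18316.

\bibitem{Riec20} P. M. Riechers, A. B. Boyd, G. W. Wimsatt, and J. P. Crutchfield. Balancing error and dissipation in computing. \emph{Phys. Rev. Research} 2, 033524 (2020).

\bibitem{Meer22} J. van der Meer, B. Ertel, and U. Seifert. Thermodynamic inference in partially accessible Markov networks: A unifying perspective from transition-based waiting time distributions. \emph{Phys. Rev. X} 12, 031025 (2022).

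\bibitem{Haru22} P. E. Harunari, A. Dutta, M. Polettini, and \'E. Rold\'an. What to learn from a few visible transitions' statistics? \emph{Phys. Rev. X} 12, 041026 (2022).

\bibitem{Skin21a} D. J. Skinner and J. Dunkel. Improved bounds on entropy production in living systems. \emph{Proc. Natl. Acad. Sci. USA} 118, e2024300118 (2021).

\bibitem{Skin21b} D. J. Skinner and J. Dunkel. Estimating entropy production from waiting time distributions. \emph{Phys. Rev. Lett.} 127, 198101 (2021).

\bibitem{Busc26} N. Buschmann, U. Seifert, and A. M. Maier. Generalizing the multidimensional thermodynamic uncertainty relation to combinations of arbitrary counting variables. arXiv:2608.14276.

\bibitem{Raux26} P. Raux, A. M. Maier, and U. Seifert. Lower bounds on entropy production from dynamical correlation functions. arXiv:2608.03619.

\bibitem{Bebo26} R. Bebon and A. Godec. Thermodynamic concentration inequalities: Controlling uncertainty in finite-time and small-sample thermodynamic inference. arXiv:2609.04162.

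\bibitem{Lyon88} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249 (1988).

\bibitem{Peyr08} R. Peyre. A probabilistic approach to Carne's bound. \emph{Potential Anal.} 29, 17 (2008).

\bibitem{Maes08} C. Maes and K. Neto\v{c}n\'y. Canonical structure of dynamical fluctuations in mesoscopic nonequilibrium steady states. \emph{EPL} 82, 30003 (2008).

\bibitem{Russ20} D. Russo and J. Zou. How much does your data exploration overfit? Controlling bias via information usage. \emph{IEEE Trans. Inf. Theory} 66, 302 (2020).

\bibitem{Louw22} M. D. Louwerse and D. A. Sivak. Information thermodynamics of the transition-path ensemble. \emph{Phys. Rev. Lett.} 128, 170602 (2022).

\bibitem{Catt23} P. Cattiaux, G. Conforti, I. Gentil, and C. L\'eonard. Time reversal of diffusion processes under a finite entropy condition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59, 1844 (2023).

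\end{thebibliography}

\end{document}
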